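# Sharp band-center asymptotics for the one-dimensional chain with arbitrary random hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the band-center singularity of a tight binding chain whose nearest neighbor hoppings $t_i$ are independent and drawn from an arbitrary distribution. Let $N(E)$ be the fraction of states in $(-E,E)$, let $x=\ln(1/E)$, and let $V(x)=\frac12\langle\min\{1,x^{-2}\ln^2(t_1/t_2)\}\rangle$. We prove that all limit points of $N/V$ as $E\to0$ lie in $[1/6,1]$, and that both constants are optimal. We also prove that $N$ is regularly varying in $x$ with index $-\lambda$ if and only if $V$ is, and that $N/V\to\Gamma(\lambda)\Gamma(2-\lambda/2)/\Gamma(\lambda/2)$ in that case. For the distributions $p(t)\sim1/[t\ln^{\lambda+1}(1/t)]$ of Krishna and Bhatt, this gives the amplitude in closed form and proves their conjecture for $\lambda=2$, with coefficient exactly 18. We obtain corresponding results for the localization length and for the susceptibility of the XY chain.

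## I. Introduction

A chain with random hopping and no on-site potential accumulates states at the center of its band. Dyson found the singularity $N(E)\propto1/\ln^2E$ in a solvable example [1]. It was later linked to a diverging localization length [2], explained by a random walk argument [3], and recovered from the strong disorder renormalization group (RG) [4,5]. Kotowski and Virág proved that $N(E)\sim\sigma^2/\ln^2E$ whenever $\sigma^2=\mathrm{Var}(\ln t)$ is finite [6]. De Moor, Sadel and Schulz-Baldes treated both the density of states and the localization length under boundedness assumptions [7].

Less is known when $\sigma^2=\infty$. Fisher noticed that broad distributions can escape the usual fixed point [5]. Krishna and Bhatt [8] studied the family

$$p_\lambda(t)=\frac{\lambda(\lambda+1)^\lambda}{t\,\ln^{\lambda+1}(d_\lambda/t)},\qquad 0<t<e^{-(\lambda+1)}d_\lambda, \tag{1}$$

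where $d_\lambda$ sets the energy unit. A heuristic mapping to Lévy flights gave them $N(E)\simeq b_\lambda/|\ln E|^\lambda$ for $\lambda<2$, with $b_\lambda$ expressed through a simulated first passage time $\tau_\lambda$. For $\lambda=2$ they conjectured $N(E)\simeq b_2\ln|\ln E|/\ln^2E$ and fitted $b_2=18\pm2$. Bernard and Texier have since obtained generalized logarithmic singularities from an approximate formula for the complex Lyapunov exponent [9]. We know of no proof for these infinite variance singularities, and of no result covering all distributions.

In this work, we show that one truncated moment of the disorder fixes $N(E)$ within an optimal factor of six, for every distribution. We then give a necessary and sufficient condition for a power law in $|\ln E|$, allowing slowly varying corrections, and we compute its amplitude. The condition works in both directions, so the singularity also determines the tail of the disorder.

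Several of our tools have precedents. Eigenvalues are counted by crossings of a random walk in Ref. [6], and such crossings go back to Neveu and Pitman [10]. The bounds of Ref. [6] have an error proportional to the number of very weak bonds, which for $\lambda<2$ is as large as $N(E)$ itself. Our count has no such error. Zero modes serve as trial states for the lowest level in Ref. [11]. Pruitt related exit times to truncated moments, up to constants [12]. The flow equation that we use is a form of Fisher's. It is also the Riccati equation of a Krein string, an object connected with Lévy processes by Fourati [13] and with regular variation by Kasahara [14]. Finally, $\tau_\lambda$ can be obtained by integrating the known potential of a reflected stable process [15], so we do not claim its value as a new fact about such processes.

Section II defines the model and develops the methods. Sections III and IV treat the density of states and the localization length, and Sec. V treats spin chains. Section VI summarizes the results. Three technical steps are proved in the appendices.

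## II. Hamiltonian and analytical methods

On an open chain of $L$ sites, we take

$$H=\sum_{i=1}^{L-1}t_i\,(c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i). \tag{2}$$

The $t_i$ are independent, identically distributed, positive and not constant. Signs and phases can be gauged away. We define $N(E)$ as the almost sure limit, as $L\to\infty$, of the fraction of one-particle eigenvalues in $(-E,E)$. The limit exists by the law of large numbers, since cutting a bond changes the count by at most two.

Write $u_i=-\ln t_i$ and $X_r=u_{2r-1}-u_{2r}$. The $X_r$ are independent copies of a symmetric variable $X$. With $F(w)=\Pr(|X|>w)$, define

$$V(x)=\tfrac12\big\langle\min(1,X^2/x^2)\big\rangle=\frac1{x^2}\int_0^x wF(w)\,dw. \tag{3}$$

As $x\to\infty$, $V(x)$ decreases to zero and $x^2V(x)$ increases to $\sigma^2\in(0,\infty]$. Throughout, $f\sim g$ means $f/g\to1$, and $\Gamma$ is Euler's function.

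### A. Counting states with barriers

For sites $i<j$ with $j-i$ odd, put

$$U_{ij}=u_i-u_{i+1}+\dots+u_{j-1}.$$

Fix a large $x$, and call $[i,j]$ a *barrier* if $U_{ij}>x$. Set $a_0=1$. Let $a_{r+1}$ be the smallest $j$ for which there is a barrier $[i,j]$ with $i\ge a_r$ and $i-a_r$ even. Denote one such barrier by $[i_{r+1},a_{r+1}]$.

The lengths $\ell=a_{r+1}-a_r$ are odd. They are independent and identically distributed, because each step uses only the bonds between $a_r$ and $a_{r+1}$. Their mean is finite, as the proof of Lemma 3 will show. The sites $a_r$ thus have density $n(x)=1/\langle\ell\rangle$.

**Lemma 1.** For every integer $M\ge1$,

$$N(2e^{-x})\ge n(x),\qquad N(e^{-x}/M)\le n(x)+1/M. \tag{4}$$

*Proof.* For $r\ge1$, let $\psi^r$ be a unit vector supported on the sites $i_r+1,i_r+3,\dots,a_{r+1}-1$. Choose it to satisfy $t_{k-1}\psi^r_{k-1}+t_k\psi^r_{k+1}=0$ at each site $k$ lying between two of these. Then $H\psi^r$ has only two nonzero entries, at $i_r$ and $a_{r+1}$. Their magnitudes are

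$$e^{-U_{i_ra_r}}|\psi^r_{a_r}|\quad\text{and}\quad e^{-U_{i_{r+1}a_{r+1}}}|\psi^r_{i_{r+1}}|,$$

and both are less than $e^{-x}$.

Consecutive vectors $\psi^r$ occupy opposite sublattices, and all other pairs have disjoint supports. They are therefore orthonormal. The matrix with columns $H\psi^r$ has at most two entries in each row and column, so its norm is less than $2e^{-x}$. The min-max principle for $H^2$ gives the first inequality.

For the second, delete the sites $a_r-1$, $r\ge1$. Apart from a final piece of length $o(L)$, this leaves the pieces $[a_r,a_{r+1}-2]$, each with an even number of sites. Within each piece, keep $2M$ sites, delete the next two, and repeat. The total deleted fraction is asymptotically at most $n(x)+1/M$.

Every remaining block has even length at most $2M$, and it begins at a site $b$ with the parity of the preceding $a_r$. The nonzero entries of its inverse Hamiltonian are

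$$(H^{-1})_{ij}=(H^{-1})_{ji}=\pm e^{U_{ij}},\qquad i<j,\quad i-b\text{ even},\quad j-i\text{ odd}.$$

By the minimality of $a_{r+1}$, none of these intervals is a barrier. Hence $\|H^{-1}\|\le Me^x$, and no block has an eigenvalue in $(-e^{-x}/M,e^{-x}/M)$. By Cauchy interlacing, restoring a site adds at most one eigenvalue to this interval. ∎

### B. Mapping to a reflected random walk

Let $Y_0=0$ and $Y_r=\max(Y_{r-1}+X_r,0)$. For $x\ge0$, define

$$T_x=\min\{r:Y_r>x\},\qquad \nu(x)=\frac1{2\langle T_x\rangle}.$$

The function $\nu$ is nonincreasing. Resetting $Y$ to zero can only delay passage, so

$$\Pr(T_x>jk)\le\Pr(T_x>k)^j. \tag{5}$$

In particular, $T_x$ has finite mean.

**Lemma 2.** For every $x>0$,

$$\max\{V(x)/6,\ F(x)/4\}\le\nu(x)\le V(x)-F(x)/4. \tag{6}$$

*Proof.* One step $X_r>x$ forces passage, which gives $\nu\ge F/4$.

For the other bounds, choose units with $x=1$. Let $f_c(y)$ equal $0$ for $y\le0$, $y^2$ for $0\le y\le1$, and $c$ for $y>1$. By symmetry, the mean increment of $f_c(Y)$ from $Y=y\in[0,1]$ is $\langle\Delta_c(y,|X|)\rangle$, where

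$$\Delta_c(y,w)=\tfrac12[f_c(y+w)+f_c(y-w)]-y^2.$$

By optional stopping, the expected sum of these mean increments up to time $T_1$ is $c$.

Take $c=1$. Then $\Delta_1\le w^2$ always, and $\Delta_1\le\frac12$ for $w>1$. Thus $1\le\langle T_1\rangle(2V-F/2)$, which is the upper bound.

Take $c=3$. There are three cases.

- If $y+w>1$, then $\Delta_3\ge\frac32-1=\frac12$.
- If $y+w\le1$ and $w\le y$, then $\Delta_3=w^2$.
- If $y+w\le1$ and $w>y$, then $\Delta_3=\frac12(w^2+2wy-y^2)\ge\frac12w^2$.

So $\Delta_3\ge\frac12\min(1,w^2)$, which gives $3\ge\langle T_1\rangle V$. ∎

**Lemma 3.** For each $\epsilon\in(0,1)$ and all sufficiently large $x$,

$$(1-\epsilon)\,\nu\big((1+\epsilon)x\big)\le N(e^{-x})\le(1+\epsilon)\,\nu\big((1-\epsilon)x\big). \tag{7}$$

*Proof.* The variable $Y_r$ is the largest of the sums $X_{k+1}+\dots+X_r$ with $0\le k\le r$. Hence the first barrier length is $\ell=2\theta-1$, where

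$$\theta=\min\{r\ge1:Y_{r-1}+u_{2r-1}>x\}.$$

Let $\delta=\epsilon/2$ and $q=\Pr(|u|>\delta x)$, so that $q\to0$ as $x\to\infty$.

The variable $u_{2\theta}$ is independent of the preceding bonds. Therefore $Y_\theta>(1-\delta)x$ with probability at least $1-q$. Likewise, at $T=T_{(1+\delta)x}$ the variable $u_{2T+1}$ is independent of the past, so $\theta\le T+1$ with probability at least $1-q$. In either case, after a failure we reset $Y$ and try again with the following pairs of bonds. Wald's identity gives

$$(1-q)\langle T_{(1-\delta)x}\rangle\le\langle\theta\rangle\le\frac{\langle T_{(1+\delta)x}\rangle+1}{1-q}.$$

These means diverge with $x$ by Lemma 2, so

$$[1-o(1)]\,\nu\big((1+\delta)x\big)\le n(x)\le[1+o(1)]\,\nu\big((1-\delta)x\big).$$

Apply Lemma 1 with $M=\lceil x^3\rceil$. The resulting shifts of $x$ are $O(\ln x)$. The term $1/M$ is negligible because $\nu(x)\ge V(x)/6\ge\text{const}/x^2$. ∎

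### C. Strong disorder renormalization group

Decimating the walk $Z_r=X_1+\dots+X_r$ gives an exact relation between the function $\nu$ and the distribution of $X$.

**Lemma 4.** For each $s>0$ there is a Lipschitz function $y_s$ on $[0,\infty)$ with $0\le y_s\le\nu$ such that, almost everywhere,

$$\frac{dy_s}{dx}=-\frac s2\Big(\nu-\frac{y_s^2}{\nu}\Big), \tag{8}$$

and

$$y_s(0)=\tfrac14\big\langle1-e^{-s|X|}\big\rangle. \tag{9}$$

*Proof.* We use only the symmetry of $X$. Suppose first that $X$ takes values in $h\mathbb Z$. For each $k\ge0$, we divide the path of $Z$, after an initial stretch, into alternating upward and downward *segments* with two properties:

1. Their heights $\zeta$ are independent, identically distributed, unbounded and at least $(k+1)h$.
2. Along a segment, the walk stays between its endpoint values and never backtracks by more than $kh$.

At stage $k=0$, the segments are the monotone runs, with zero steps attached to the preceding run.

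To pass from stage $k$ to stage $k+1$, let $g=(k+1)h$ and $p=\Pr(\zeta=g)<1$. Begin a group with a segment of height greater than $g$. While the next segment has height $g$, append both it and its successor. Otherwise, begin a new group. Each group becomes one segment, of height $\zeta_1-g+\zeta_3-g+\cdots$. This is the RG rule $t_{i-1}t_{i+1}/t_i$ in logarithmic form.

The groups are independent and identically distributed, and each contains $1+2j$ segments with probability $(1-p)p^j$. In an upward group the peaks never decrease, and each trough lies $g$ below the preceding peak. Downward groups are symmetric. Both properties therefore persist.

We next count the segments. Fix $kh\le x<(k+1)h$. Alternately wait for $Z$ to rise by more than $x$ above its running minimum, and to fall by more than $x$ below its running maximum. Restart the extremum at each completion. The waiting times are independent copies of $T_x$.

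By property 2, a wait for a fall cannot end during an upward segment. By property 1, a wait for a rise that is pending at the start of that segment must end during it. The same holds with directions reversed. Thus exactly one wait ends in each segment after the first, and there are $1/\langle T_x\rangle=2\nu(x)$ segments per step.

In the same range of $x$, set $\phi(x)=\langle e^{-s(\zeta-x)}\rangle\in(0,1)$, using the stage $k$ heights. Between lattice points, $\nu$ is constant and $\phi'=s\phi$. At $x=g$, summing over $j$ gives

$$\phi\mapsto\frac{\phi-p}{1-p\phi},\qquad \nu\mapsto\frac{1-p}{1+p}\,\nu. \tag{10}$$

The first map is a step of Schur's algorithm. The combination

$$y_s=\nu\,\frac{1-\phi}{1+\phi}$$

is invariant under Eq. (10). It is therefore continuous, and $\phi'=s\phi$ gives Eq. (8).

At $x=0$ we have $\nu=\Pr(X\neq0)/4$. A run is a geometric sum of nonzero steps, so $\phi(0)=\omega/(2-\omega)$, where $\omega$ is the mean of $e^{-s|X|}$ given $X\ne0$. This proves Eq. (9).

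For general $X$, round $|X|$ up to a multiple of $h$ and let $h\to0$. The passage times converge almost surely, except at the countably many $x$ that are atoms of some $Y_r$. Lemma 2 and Eq. (5) make them uniformly integrable, so the functions $\nu$ converge almost everywhere. The functions $y_s$ are bounded by $1/4$ and have Lipschitz constant at most $s/8$. A subsequence converges locally uniformly, and the integrated form of Eq. (8) passes to the limit. ∎

We also need a uniqueness property. For any positive nonincreasing $\nu$ on $(0,\infty)$, Eq. (8) has at most one solution with $0\le y\le\nu$. Indeed, the difference $d$ of two solutions obeys $d'=s(y_1+y_2)d/(2\nu)$. If $d(x_0)>0$, then $d'\ge sd^2/[2\nu(x_0)]$ for $x\ge x_0$. This forces $d$ to diverge at finite $x$, which is impossible.

## III. Density of states

### A. Arbitrary distributions

**Theorem 1.** For every distribution of hoppings,

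$$\frac16\le\liminf_{x\to\infty}\frac{N(e^{-x})}{V(x)}\le\limsup_{x\to\infty}\frac{N(e^{-x})}{V(x)}\le1. \tag{11}$$

There is a distribution for which both outer inequalities are equalities.

*Proof.* Since $x^2V(x)$ is nondecreasing,

$$V((1-\epsilon)x)\le(1-\epsilon)^{-2}V(x),\qquad V((1+\epsilon)x)\ge(1+\epsilon)^{-2}V(x).$$

Combining Lemmas 2 and 3 and letting $\epsilon\to0$ proves Eq. (11).

For optimality, let $u=x_k=e^{k^3}$ with probability $\pi_k=1/(e\,k!)$, for $k\ge0$. Consider $L_k=\lfloor1/(2\pi_k)\rfloor$ steps of $Z$. Atoms larger than $x_k$ occur with probability $O(1/k)$. Smaller atoms contribute at most $2L_kx_{k-1}=o(x_k)$. In units of $x_k$ and $L_k$, the walk therefore converges to the simple random walk with jump rate one.

When reflected at zero, this walk needs mean time $2(i+1)$ to go from $i$ to $i+1$. It thus needs mean time $j(j+1)$ to reach $j$. For $j\ge2$ and $j-1<w<j$, Appendix A and Lemma 3 give

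$$N(e^{-wx_k})\sim\frac{\pi_k}{j(j+1)},\qquad\text{while}\qquad V(wx_k)\sim\frac{\pi_k}{w^2}.$$

The ratio $w^2/[j(j+1)]$ approaches $1/6$ as $w\downarrow1$. It approaches $1$ as $w\uparrow j$ and $j\to\infty$. ∎

In particular, if $\sigma^2=\infty$ then $N(E)\ln^2E\to\infty$. The finite variance condition of Ref. [6] is thus necessary for Dyson's law, even along a sequence of energies.

### B. Exact amplitudes

A positive function $f$ is *regularly varying with index* $-\lambda$ if $f(wx)/f(x)\to w^{-\lambda}$ as $x\to\infty$, for every $w>0$. For $N(e^{-x})$, Theorem 1 permits only $0\le\lambda\le2$.

**Theorem 2.** Let $0\le\lambda\le2$. Then $N(e^{-x})$ is regularly varying with index $-\lambda$ if and only if $V(x)$ is. In that case,

$$N(e^{-x})\sim A_\lambda V(x),\qquad A_\lambda=\frac{\Gamma(\lambda)\,\Gamma(2-\lambda/2)}{\Gamma(\lambda/2)}, \tag{12}$$

where $A_0=1/2$ by continuity.

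*Proof.* By Lemma 3, if either $N(e^{-x})$ or $\nu(x)$ is regularly varying, their ratio tends to one. We may therefore work with $\nu$.

If $\nu$ is regularly varying, Appendix B deduces $\nu\sim A_\lambda V$ from Lemma 4. Hence $V$ is regularly varying with the same index.

Conversely, suppose that $V$ is regularly varying. Apply the monotone density theorem [16, Thm. 1.7.2] to Eq. (3), with $w^2$ as the integration variable. It gives

$$F(x)/V(x)\to2-\lambda. \tag{13}$$

For $\lambda=0$, Lemma 2 now gives $\nu\sim V/2$.

For $0<\lambda\le2$, Eq. (13) is the criterion for the symmetric variable $X$ to be attracted to a stable law [17, Sec. XVII.5]. Specifically, $Z_{\lfloor1/V(x)\rfloor}/x$ converges to a nondegenerate symmetric stable variable of index $\lambda$. By self-similarity, the limiting reflected process has mean passage time $cw^\lambda$ over level $w$, with $0<c<\infty$. Appendix A gives $\nu/V\to1/(2c)$. Thus $\nu$ is regularly varying, and Appendix B identifies the constant. ∎

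The proof also gives the RG fixed points explicitly. For lattice $X$ and $0<\lambda\le2$, Eq. (B1) shows that the scaled excess height $(\zeta-x)/x$ has the limiting Laplace transform

$$\frac{K_{(\lambda+1)/2}(s/2)-K_{(\lambda-1)/2}(s/2)}{K_{(\lambda+1)/2}(s/2)+K_{(\lambda-1)/2}(s/2)},$$

where $K$ is the modified Bessel function. At $\lambda=2$ this equals $1/(1+s)$, which is Fisher's exponential fixed point.

### C. The distributions of Krishna and Bhatt

For Eq. (1), $u$ is bounded below and $\Pr(u>x)\sim(\lambda+1)^\lambda x^{-\lambda}$. Hence $F(x)\sim2(\lambda+1)^\lambda x^{-\lambda}$. Equations (3) and (12) give, for $0<\lambda<2$,

$$N(E)\sim\frac{b_\lambda}{|\ln E|^\lambda},\qquad b_\lambda=(\lambda+1)^\lambda\,\frac{\Gamma(\lambda)\,\Gamma(1-\lambda/2)}{\Gamma(\lambda/2)}. \tag{14}$$

At $\lambda=2$ we have $x^2V(x)\sim18\ln x$ and $A_2=1$. Therefore

$$N(E)\sim\frac{18\ln|\ln E|}{\ln^2E}, \tag{15}$$

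which proves the conjecture of Ref. [8].

Equation (14) gives $b_1=2$, the value tabulated there. In the notation of that paper, it amounts to $\tau_\lambda=\Gamma(\lambda/2)^2/[2\Gamma(\lambda)^2]$.

The ratio of $N(E)$ to the bare probability $\Pr(t<E)$ tends to

$$2^{\lambda-1}\pi^{-1/2}\,\Gamma\big(\tfrac{1+\lambda}2\big)\,\Gamma\big(1-\tfrac\lambda2\big).$$

This function is log-convex, with values $1/2$ at $\lambda=0$ and $1$ at $\lambda=1$. It is therefore below one precisely when $\lambda<1$, which proves the weakening of the bare singularity observed numerically in Ref. [8].

## IV. Localization lengths

In this section the hoppings are bounded above, as in Eq. (1). When $\langle u\rangle<\infty$, we define $1/\xi(E)$ as the Lyapunov exponent. It obeys the Thouless relation [18],

$$\frac1{\xi(E)}=\langle u\rangle+\int\ln|E-E'|\,\rho(dE'), \tag{16}$$

where $\rho$ is the density of states measure. Subharmonicity extends this relation from complex energies to every real energy [18]. At $E=0$, the two-step transfer matrices are diagonal and the law of large numbers gives $1/\xi(0)=0$.

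We call the distribution *Hölder continuous* if $\Pr(w\le u\le w+\delta)\le C\delta^\alpha$ for some $C,\alpha>0$ and all $w$ and $\delta>0$. The distributions (1) have this property.

**Theorem 3.** Suppose $\langle u\rangle<\infty$, and let $J(x)=\int_x^\infty N(e^{-w})\,dw$. Then

$$\frac1{\xi(e^{-x})}=J(x)\,[1-r(x)],\qquad r(x)\ge0,\qquad\int_x^{x+1}r(w)\,dw=O(1/x). \tag{17}$$

For a Hölder continuous distribution, $r(x)=O(x^{-1}\ln x)$ at every large $x$.

*Proof.* Let $\mu$ be the probability measure with $\mu(w,\infty)=N(e^{-w})$. Following Ref. [2], subtract Eq. (16) at $E=0$ and use the symmetry of $\rho$. This gives

$$\frac1{\xi(e^{-x})}=\frac12\int\ln\big|1-e^{2(w-x)}\big|\,\mu(dw)=J(x)-D(x),$$

where

$$D(x)=\int\kappa(w-x)\,\mu(dw),\qquad\kappa(v)=-\tfrac12\ln(1-e^{-2|v|})\ge0.$$

By Theorem 1, $J(x)\ge xN(e^{-2x})\ge\text{const}\cdot xV(x)$.

The region $w\le x/2$ contributes $O(e^{-x})$ to $D$. The region $w>x/2$ has mass $O(V(x))$. Since $\kappa$ is integrable, $\int_x^{x+1}D=O(V(x))$, which proves Eq. (17).

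In the Hölder case, Appendix C shows that an interval of length $\delta$ has $\mu$-mass $O(\delta^\alpha)$. The region $|w-x|\le x^{-2/\alpha}$ then contributes $O(x^{-2}\ln x)$. Outside that region, $\kappa=O(\ln x)$. Hence $D(x)=O(V(x)\ln x)$. ∎

For Hölder continuous distributions with $V$ regularly varying and $1<\lambda\le2$, Theorems 2 and 3 give

$$\xi(e^{-x})\sim\frac{\lambda-1}{A_\lambda\,xV(x)}. \tag{18}$$

We can also treat Eq. (1) with $\lambda\le1$, where $\langle u\rangle=\infty$. Fix $E\ne0$. The solution of the Schrödinger recursion with $\psi_0=0$ and $\psi_1=1$ is

$$\psi_{L+1}=\frac{\det(E-H)}{t_1\cdots t_L}.$$

Appendix C gives $\langle|\ln|\det(E-H)||\rangle=O(L)$. Therefore

$$\ln|\psi_{L+1}|=u_1+\dots+u_L+O(L)\quad\text{in probability}. \tag{19}$$

The classical limit theorems for positive heavy-tailed sums [17] now apply. For $\lambda<1$, $L^{-1/\lambda}\ln|\psi_{L+1}|$ converges to the one-sided stable law with Laplace transform $\exp[-(\lambda+1)^\lambda\Gamma(1-\lambda)s^\lambda]$. For $\lambda=1$, $\ln|\psi_{L+1}|/(L\ln L)\to2$ in probability. Neither limit depends on $E$.

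## V. Magnetic susceptibility of the XY chain

The Jordan–Wigner transformation maps Eq. (2) to an XY chain. Its zero-field susceptibility per spin along the $z$ axis, at inverse temperature $\beta$, is

$$\chi=\frac\beta4\int_0^\infty\mathrm{sech}^2(\beta E/2)\,dN(E).$$

Put $x=\ln\beta$. Splitting the integral at $E=e^{-x}/x$ and at $E=xe^{-x}$ gives

$$[1-o(1)]\,N(e^{-x}/x)\le\frac{4\chi}\beta\le N(xe^{-x})+4e^{-x}.$$

The logarithmic energy is shifted only by $\ln x$, so Eq. (7) also holds for $4\chi/\beta$. Theorems 1 and 2 therefore hold with $4\chi/\beta$ in place of $N(e^{-x})$. For example, Eq. (1) with $\lambda=2$ gives $\chi\sim\frac92\,\beta\ln\ln\beta/\ln^2\beta$.

## VI. Conclusions

For independent, identically distributed hoppings, the truncated moment $V$ determines the band-center singularity within an optimal factor of six. It determines the singularity asymptotically whenever either quantity is regularly varying. Table I lists the consequences for Eq. (1).

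| Range | $N(e^{-x})$ | Spatial behavior at $E\ne0$ |
|---|---|---|
| $0<\lambda<1$ | $b_\lambda x^{-\lambda}$ | $L^{-1/\lambda}\ln\lvert\psi_L\rvert$ has a one-sided stable limit |
| $\lambda=1$ | $2/x$ | $\ln\lvert\psi_L\rvert\sim2L\ln L$ |
| $1<\lambda<2$ | $b_\lambda x^{-\lambda}$ | $\xi\sim(\lambda-1)x^{\lambda-1}/b_\lambda$ |
| $\lambda=2$ | $18x^{-2}\ln x$ | $\xi\sim x/(18\ln x)$ |
| $\lambda>2$ | $\sigma^2x^{-2}$ | $\xi\sim x/\sigma^2$ |

*Table I. Leading behavior for the distributions (1), with $x=\ln(1/E)$ and $b_\lambda$ given by Eq. (14).*

Our theorems concern the integrated density of states, since for arbitrary disorder a density need not exist. Without Hölder continuity, we control the localization length from both sides only after averaging $1/\xi$ over a window $[E/e,E]$. Removing that average remains open, as does extending the proofs to the Heisenberg chain.

## Appendix A: Convergence of mean first passage times

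Suppose that $L_k\to\infty$ and that $Z_{L_k}/x_k$ converges in distribution to $\mathcal Z_1$, where $\mathcal Z$ is a nonzero symmetric Lévy process. Let $\mathcal T_w$ be the first time at which $\mathcal Z$ exceeds its running infimum by more than $w$. We claim that

$$\langle T_{wx_k}\rangle/L_k\to\langle\mathcal T_w\rangle$$

at every continuity point $w>0$ of the right side.

By Skorokhod's invariance principle [19], the rescaled walks converge to $\mathcal Z$ in the $J_1$ topology. Reflection at the infimum is continuous in this topology. The passage time over $w$ is continuous at every path for which $\mathcal T$ has no jump at $w$ [19]. Since $\mathcal T_w$ is monotone in $w$, this holds almost surely at a continuity point of its mean.

Thus $T_{wx_k}/L_k\to\mathcal T_w$ in distribution. As $\mathcal T_w$ is finite, Eq. (5) gives exponential tails uniformly for large $k$. The means therefore converge.

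## Appendix B: The amplitude from the flow equation

Assume that $\nu$ is regularly varying with index $-\lambda$, where $0\le\lambda\le2$. We prove that $\nu\sim A_\lambda V$.

**Scaling limit.** Define

$$\nu_R(w)=\frac{\nu(Rw)}{\nu(R)},\qquad y_{R,s}(w)=\frac{y_{s/R}(Rw)}{\nu(R)}.$$

This pair satisfies Eq. (8), and $\nu_R(w)\to w^{-\lambda}$ as $R\to\infty$. The functions $y_{R,s}$ are uniformly bounded and Lipschitz on compact subsets of $(0,\infty)$. Every subsequential limit solves Eq. (8) with coefficient $w^{-\lambda}$ and lies between $0$ and $w^{-\lambda}$. By the uniqueness in Sec. II C,

$$y_{R,s}(w)\to y_s^*(w)=w^{-\lambda}m(sw/2),\qquad m(z)=\frac{K_{(\lambda-1)/2}(z)}{K_{(\lambda+1)/2}(z)}. \tag{B1}$$

To verify this solution, note that the Bessel recurrences give $m'=\lambda m/z-1+m^2$. Also $0<m\le1$, because $K_\mu(z)$ increases with $|\mu|$.

**Passage to the origin.** By Eq. (9),

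$$G_R(s):=\frac{y_{R,s}(0)}s=\frac1{4R\nu(R)}\int_0^\infty e^{-sw/R}F(w)\,dw.$$

Integrating Eq. (8) over $[0,1]$ gives

$$G_R(s)=\frac{y_{R,s}(1)}s+\frac12\int_0^1\nu_R\,dw-\frac12\int_0^1\frac{y_{R,s}^2}{\nu_R}\,dw. \tag{B2}$$

The middle term may diverge with $R$, but it does not depend on $s$.

To control the last term, fix $0<\epsilon<1/3$. Below, $C$ denotes constants independent of $R$ and $w$. Potter's bounds [16, Thm. 1.5.6] give

$$C^{-1}w^{-\lambda+\epsilon}\le\nu_R(w)\le Cw^{-\lambda-\epsilon},\qquad 1/R\le w\le1.$$

With $\lambda_+=\max(\lambda-1,0)$, Eq. (8) then implies

$$y_{R,s}(w)\le1+\frac s2\int_w^1\nu_R\le Cw^{-\lambda_+-\epsilon}.$$

Since $\lambda\ge2\lambda_+$, we obtain $y_{R,s}^2/\nu_R\le Cw^{-3\epsilon}$ on this range.

For $w<1/R$, we have $\nu_R(1/R)\le\nu_R(w)\le C\nu_R(1/R)$. Hence $y_{R,s}(w)\le CR^{\lambda_++\epsilon}$ and $y_{R,s}^2/\nu_R\le CR^{3\epsilon}\le Cw^{-3\epsilon}$.

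Dominated convergence now applies in Eq. (B2). Integrating the equation for $y_s^*$ over $[w,1]$ identifies the limit as

$$\lim_{R\to\infty}[G_R(s)-G_R(1)]=\lim_{w\to0}\Big[\frac{y_s^*(w)}s-y_1^*(w)\Big]. \tag{B3}$$

**Evaluation.** For $\lambda\ne1$, the small-$z$ expansions of the Bessel functions give

$$m(z)=\frac z{\lambda-1}+\frac{\Gamma(\frac{1-\lambda}2)}{\Gamma(\frac{1+\lambda}2)}\Big(\frac z2\Big)^\lambda+o(z^\lambda).$$

For $\lambda=1$, they give $m(z)=-z\ln z+\text{const}\cdot z+o(z)$. The linear terms cancel in Eq. (B3). In all cases, its right side equals

$$-B_\lambda\int_1^sv^{\lambda-2}\,dv,\qquad B_\lambda=\frac{2\,\Gamma(\frac{3-\lambda}2)}{4^\lambda\,\Gamma(\frac{1+\lambda}2)}.$$

Each $G_R$ is convex and the limit is differentiable, so $G_R'(1)\to-B_\lambda$. Explicitly,

$$\int_0^\infty e^{-w/R}\,wF(w)\,dw\sim4B_\lambda R^2\nu(R).$$

The left side is the Laplace–Stieltjes transform of the nondecreasing function $w^2V(w)$. The right side is regularly varying with index $2-\lambda\ge0$. Karamata's Tauberian theorem [16, Thm. 1.7.1] gives

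$$V(R)\sim\frac{4B_\lambda}{\Gamma(3-\lambda)}\,\nu(R).$$

Finally, the duplication formula yields

$$\frac{\Gamma(3-\lambda)}{4B_\lambda}=\frac{2^{\lambda-1}}{\sqrt\pi}\,\Gamma\Big(\frac{1+\lambda}2\Big)\Gamma\Big(2-\frac\lambda2\Big)=A_\lambda .$$

## Appendix C: Continuity of the density of states

We prove an estimate of Wegner type [20] for Hölder continuous distributions. Let $\mathcal N_L(E)$ count the eigenvalues in $(-E,E)$, for $E>0$. Replacing $E$ by $Ee^\delta$ is equivalent to replacing every $u_i$ by $u_i+\delta$. We make these replacements one bond at a time.

With the other bonds fixed, $\det(E-H)=a-bt_i^2$, where $a$ and $b$ do not depend on $t_i$. The eigenvalues are simple, continuous in $t_i$ and symmetric about zero. If the determinant vanishes identically, the count is therefore constant. Otherwise it can change at only one value of $u_i$, and by at most two. That value lies in $[u_i,u_i+\delta]$ with probability at most $C\delta^\alpha$. Summing over the bonds gives

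$$\langle\mathcal N_L(Ee^\delta)-\mathcal N_L(E)\rangle\le2CL\delta^\alpha.$$

Dividing by $L$ gives the bound on $\mu$ used in Theorem 3. The estimate also makes $\ln|E-E'|$ integrable near $E'=E$ against the mean eigenvalue distribution, uniformly in $L$. Since the spectrum is bounded, $\langle|\ln|\det(E-H)||\rangle=O(L)$.
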